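\documentclass[onecolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact critical scaling of the dynamic structure factor and the Liouvillian spectrum\\ of the driven-dissipative Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic structure factor (DSF) has been proposed as a probe of the dissipative phase transition in the coherently driven Bose-Hubbard model, on the basis of a three-site calculation to first order in the ratio of hopping to Liouvillian gap. We determine the DSF around the endpoint of the first-order line, in the limit of large photon number $N$, for any value of that ratio, in any dimension and without a Fock cutoff. On every finite periodic lattice we prove that $N^{-2}S(\Omega/\sqrt N,k)$ converges, uniformly in $\Omega$, to the DSF of an explicit $\phi^4$ Langevin equation. The low-lying Liouvillian eigenvalues, multiplied by $\sqrt N$, converge with their multiplicities and with error $O(N^{-1/4}\ln N)$. The limiting line peaks at zero frequency for all $k$. Its half width strictly exceeds the gap, the gap mode contributes only at $k=0$, and the ratio of the widths at $k\ne0$ and $k=0$ can be arbitrarily large. We also obtain the limit of the density correlations on the infinite lattice, where the scaled density has a jump in two or more dimensions.
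\end{abstract}
\maketitle

\section{Introduction}

The dynamic structure factor (DSF) resolves density fluctuations in wave number and in frequency, and so identifies the modes that become slow at a phase transition. In an open system the relaxation rates are set by the Liouvillian spectrum, whose gap closes at a dissipative phase transition (DPT) \cite{Minganti}. Mal, Dey, Adhikary and Deb \cite{Mal} connected the two quantities in the driven-dissipative Bose-Hubbard model (BHM). They treated three sites with five Fock states each, to first order in Lindbladian perturbation theory. At their transition point they found a peak at zero frequency. Its height grew with the wave number $k$, and its half width at half maximum (HWHM) was independent of $k$ and equal to the gap. Their expansion parameter, the ratio of hopping to gap, is about $0.6$ there, and they note the resulting loss of accuracy. The difficulty grows as the gap closes.

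Much is known about other aspects of this transition. The steady state of one cavity is exactly solvable \cite{DW}, and switching exponents have been derived from its hidden time-reversal symmetry \cite{Carde}. Critical slowing down has been studied numerically for one cavity \cite{Casteels} and for lattices \cite{Vicentini}. Dykman and Krivoglaz \cite{DK} reduced a classical noisy oscillator near the onset of bistability to one slow variable. The work closest to ours is that of Foss-Feig \emph{et al.} \cite{FF}, which builds on Ref.~\cite{MG}. They truncated the Keldysh action of the BHM at large photon number and eliminated the massive field adiabatically, arriving at model A of Hohenberg and Halperin \cite{HH}. The Langevin equation below is theirs, in different variables. That derivation gives no error bounds and does not control the spectrum of the quantum Liouvillian. Such control is needed for a line shape, because a very slow mode of small weight can dominate the DSF at zero frequency while remaining invisible over any fixed range of scaled times.

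In this work we supply this control and use it to find the line shape. Starting from the full master equation, we prove that the low-lying Liouvillian spectrum and the DSF have exact scaling limits around the critical endpoint, for every ratio of hopping to gap (Theorem~\ref{t1}). We then prove that in this regime the central peak of Ref.~\cite{Mal} is present at every $k$, but that its width is larger than the gap and in general depends on $k$ (Theorem~\ref{t2}). Finally, we prove the emergent equilibrium predicted in Ref.~\cite{FF} in the joint limit of large photon number and infinite volume (Theorem~\ref{t3}). The main new step is an inequality that bounds the trace norm of an evolved operator by the distribution of one quadrature per site (Lemma~\ref{l4}).

Section~\ref{s2} defines the model and the scaling. The phase-space method is set up in Sec.~\ref{s21} and the DSF in Sec.~\ref{s22}. Section~\ref{s3} contains the results: the mean-field flow and moment bounds in Sec.~\ref{s31}, the spectrum in Sec.~\ref{s32}, the DSF in Sec.~\ref{s33}, and the infinite lattice in Sec.~\ref{s34}. We conclude in Sec.~\ref{s4}.

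\section{The model}\label{s2}

We take a periodic cubic lattice of dimension $d$ and side $L\ge3$, with $N_s=L^d$ sites. In the frame of the drive,
\begin{align}
H&=-J\sum_{\av{j,l}}(\hat a_j^\dagger\hat a_l+{\rm h.c.})+\sum_j\Big(-\Delta\omega\,\hat n_j+\frac U2\hat a_j^{\dagger2}\hat a_j^2+F\hat a_j^\dagger+F^*\hat a_j\Big),\\
\cL\rho&=-i[H,\rho]+\gamma\sum_j\mathcal D[\hat a_j]\rho,\qquad
\mathcal D[\hat a]\rho=\hat a\rho\hat a^\dagger-\tfrac12\{\hat a^\dagger\hat a,\rho\},
\end{align}
where $\hat n_j=\hat a_j^\dagger\hat a_j$ and $J\ge0$ is the hopping per bond. We set $\hbar=\gamma=1$.

The DPT appears when $U\propto1/N$, $F\propto\sqrt N$ and $N\to\infty$. We normalise $N$ to be the mean-field photon number per site at the endpoint of the first-order line. With $\eps=N^{-1/4}$, we write
\begin{equation}\label{scal}
\begin{gathered}
U=\frac1{\sqrt3N},\qquad J=\sqrt3K\eps^2,\qquad \Delta\omega+2dJ+2U=\sqrt3\Big(\frac12+r\eps^2\Big),\\
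F=e^{i\pi/3}\sqrt{\frac N3}\,\Big[1+\frac32(r\eps^2+h\eps^3)\Big].
\end{gathered}
\end{equation}
The numbers $r,h\in\mathbb R$ and $K\ge0$ are arbitrary and fixed. Here $r$ measures the distance from the endpoint along the first-order line, and $h$ the distance across it. The phase of $F$ is a gauge choice, and $K=0$ describes independent cavities.

The evolution is defined by removing a cutoff on $\hat n=\sum_j\hat n_j$. Only the drive raises $\hat n$, so
$\partial_t\av{(1+\hat n)^p}\le-\frac12\av{(1+\hat n)^p}+C$
for each integer $p\ge1$, with $C$ independent of the cutoff. By Duhamel's formula the truncated evolutions converge to a completely positive, trace-preserving semigroup that keeps all moments finite. The same bound shows that a translation-invariant steady state $\rho_{ss}$ exists and that all moments of every steady state are finite. We use the slow time $\tau=\eps^2t$ and put $T_\tau=e^{\tau\sqrt N\cL}$. From now on, constants $c,C>0$ do not depend on $N$, and $N$ is taken large enough.

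\subsection{The phase-space method}\label{s21}

For an operator $\sigma$ let $Q_\sigma(\alpha)=\av{\alpha|\sigma|\alpha}/\pi^{N_s}$ be its Husimi function. We write $\av f_\sigma=\int fQ_\sigma=\Tr\hat f\sigma$, where $\hat f$ is the antinormally ordered operator with symbol $f$. Put $u_j=\alpha_j/\sqrt N$. The rules $\hat a^\dagger\sigma\to\bar\alpha Q$ and $\hat a\sigma\to(\alpha+\partial_{\bar\alpha})Q$, with their conjugates, give the exact equation $\partial_t\av f=\av{\cA f}$ (cf.\ Ref.~\cite{VR}), where
\begin{align}
\cA&=\sum_j\Big(\dot u_j\partial_{u_j}+{\rm c.c.}\Big)+\frac1N\sum_j\Big[\partial_{u_j}\partial_{\bar u_j}+\frac i{2\sqrt3}\big(u_j^2\partial_{u_j}^2-\bar u_j^2\partial_{\bar u_j}^2\big)\Big],\label{A}\\
\dot u&=-\frac u2+i\sqrt3\Big[\frac12-\frac{|u|^2}3+\eps^2(r+K\nabla^2)\Big]u-\frac{iF}{\sqrt N}.\label{udot}
\end{align}
The symbol $\nabla^2$ always denotes the lattice Laplacian. If $\sigma$ has all moments, $Q_\sigma$ is a Schwartz function, and the equation holds for every $C^2$ function $f$ with polynomially bounded derivatives. The diffusion matrix in Eq.~\eqref{A} is not positive everywhere, so $\cA$ does not generate a stochastic process. We shall use only that $Q_\rho\ge0$ when $\rho\ge0$.

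Introduce oblique coordinates $Z=(X,Y)$ by $u=1+e^{-i\pi/3}X+e^{i\pi/3}Y$, and let $q(Z)=X^2-XY+Y^2$. Then $|u|^2=1+X+Y+q$, and multiplication by $i\sqrt3$ maps the components $(X,Y)$ to $(X-2Y,2X-Y)$. Equation~\eqref{udot} becomes, exactly,
\begin{equation}\label{XY}
\begin{aligned}
\dot X&=Y^2+\tfrac13q\,(2Y-X)+\eps^2(r+K\nabla^2)(X-2Y)+\eps^3h,\\
\dot Y&=-Y-X^2-\tfrac13q\,(2X-Y)+\eps^2(r+K\nabla^2)(2X-Y)+\tfrac32\eps^2r+\tfrac12\eps^3h .
\end{aligned}
\end{equation}
Now set $X=\eps x$ and $Y=\eps^2y$. Since $\partial_uX=e^{i\pi/6}/\sqrt3$, the coefficient of $N^{-1}\partial_X^2$ in $\cA$ is $\frac13-{\rm Im}(e^{i\pi/3}u^2)/(3\sqrt3)$, which is $\frac16$ at $u=1$. For a function of $x=(x_j)$ alone we therefore have
\begin{gather}
\eps^{-2}\cA f=Gf+\eps\sum_j\big(R_j\partial_jf+R_j'\partial_j^2f\big),\label{AG}\\
G=\sum_j\Big(\frac16\partial_j^2-(\partial_j\Phi)\,\partial_j\Big),\qquad
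\Phi=\sum_j\Big(\frac{x_j^4}{12}-\frac{rx_j^2}2-hx_j\Big)+\frac K2\sum_{\av{j,l}}(x_j-x_l)^2 ,\label{G}
\end{gather}
with $\partial_j=\partial/\partial x_j$. The remainders
\[
R=y^2+x^2y-\eps xy^2+\tfrac23\eps^2y^3-2(r+K\nabla^2)y,\qquad
R'=-\frac{{\rm Im}[e^{i\pi/3}(u^2-1)]}{3\sqrt3\,\eps}
\]
are local polynomials in $x,y$ of degree at most three with bounded coefficients.

The operator $G$ generates the Langevin dynamics $dx_j=-\partial_j\Phi\,d\tau+dB_j/\sqrt3$, which is reversible for the probability measure $d\mu\propto e^{-6\Phi}dx$. We need three standard properties of $P_\tau=e^{\tau G}$.

(P1) Since ${\rm Hess}\,\Phi\ge-r$ and $x\cdot\nabla\Phi\ge c|x|^4-C$, the operator $P_\tau$ is bounded from $L^1(\mu)$ to $L^\infty$ for $\tau>0$ \cite{KKR,RW}. Hence $-G$ has eigenvalues $0=g_0<g_1\le g_2\le\dots\to\infty$, with bounded continuous orthonormal eigenfunctions $e_n$. The evolution $P_\tau^*$ of densities is compact on $L^1(dx)$, and its nonzero eigenvalues are $e^{-g_n\tau}$, with the same multiplicities \cite{Davies}.

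(P2) The Jacobian $\Theta_{lj}(\tau)=\partial x_l(\tau)/\partial x_j$ solves $\partial_\tau\Theta=(r+K\nabla^2-x^2)\Theta$. Thus $0\le\Theta_{lj}(\tau)\le\kappa_{lj}(\tau)$, where $\kappa(\tau)=e^{\tau(r+K\nabla^2)}$ has row and column sums $e^{r\tau}$. If $K,\tau>0$, then $\Theta_{lj}>0$. A second differentiation produces the source term $-2x_l\Theta_{lj}^2$, so
\begin{equation}\label{jac}
\begin{gathered}
|\partial_jP_\tau x_i|\le\kappa_{ij}(\tau),\qquad
|\partial_j^2P_\tau x_i|\le2\int_0^\tau\sum_l\kappa_{il}(\tau-s)\,\kappa_{lj}(s)^2\,\mathbb E_x|x_l(s)|\,ds,\\
\mathbb E_x|x_l(s)|\le C+\sum_m\kappa_{lm}(s)|x_m| .
\end{gathered}
\end{equation}
The last bound compares with the solution started at $x=0$, for which translation invariance gives $\partial_s\mathbb Ex_l^2\le2r\,\mathbb Ex_l^2+\frac13$. For bounded times its constant is independent of $L$.

(P3) If $|f|\le1$ and $0<\tau\le\tau_0$, then $|\nabla P_\tau f|\le C\tau^{-1/2}$ and $|{\rm Hess}\,P_\tau f|\le C\tau^{-1}(1+|x|)$. The first bound follows from the Bismut-Elworthy-Li formula $\nabla P_\tau f=\sqrt3\,\tau^{-1}\mathbb E[f(x(\tau))\int_0^\tau\Theta^TdB]$ \cite{EL}. The second follows by applying the formula to $P_{\tau/2}(P_{\tau/2}f)$ and differentiating once more.

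\subsection{Dynamic structure factor and Liouvillian gap}\label{s22}

With $\delta\hat n_j=\hat n_j-\Tr\hat n_j\rho_{ss}$, the density correlation function and the DSF are
\begin{equation}
\mathcal C_j(t)=\Tr\big[\delta\hat n_j\,e^{t\cL}(\delta\hat n_0\,\rho_{ss})\big],\qquad
S(\omega,k)=2\,{\rm Re}\int_0^\infty e^{i\omega t}\sum_je^{-ik\cdot j}\,\mathcal C_j(t)\,dt .
\end{equation}
For the Langevin dynamics let $\tilde x_k=N_s^{-1/2}\sum_je^{-ik\cdot j}(x_j-\int x_j\,d\mu)$ and $A_n(k)=|\int e_n\tilde x_k\,d\mu|^2$. Its dynamic and static structure factors are
\begin{equation}\label{s}
s(\Omega,k)=\sum_{n\ge1}\frac{2g_nA_n(k)}{\Omega^2+g_n^2},\qquad \chi_k=\sum_{n\ge1}A_n(k).
\end{equation}

The spectrum of an unbounded Liouvillian depends on the space in which it acts. We use the operators with a finite twelfth moment of $\hat n$. This space contains every steady state, and also $\delta\hat n_0\rho_{ss}$. A norm adapted to the scaling is defined by
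\begin{equation}
v_j=1+x_j^2+\eps^2y_j^2,\qquad w_{j,p}=v_j^{3p}+y_j^{2p},\qquad w=\sum_jw_{j,4},\qquad
\|\sigma\|_w=\|\hat w^{1/2}\sigma\hat w^{1/2}\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Every $\sigma$ can be written as $\rho_1-\rho_2+i\rho_3-i\rho_4$ with $\rho_m\ge0$ and $\sum_m\av w_{\rho_m}\le2\|\sigma\|_w$. Also, operators supported on finitely many Fock states are dense. It therefore suffices to prove bounds on linear maps for states that have all moments. The gap is the smallest value of $-{\rm Re}\,\lambda$ over the nonzero spectrum.

Finally, $\cM\sigma$ denotes the marginal of $Q_\sigma$ in $x$. It is the joint distribution in $\sigma$ of the commuting quadratures $\hat x_j$, convolved with a Gaussian of variance $\eps^2/3$ in each coordinate.

\section{Results and discussions}\label{s3}

Our main result is the following theorem, which is proved in Secs.~\ref{s31}--\ref{s33}.

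\begin{theorem}\label{t1}
Fix $d$, $L$, $r$, $h$ and $K\ge0$, and let $N\to\infty$ as in Eq.~\eqref{scal}. For large $N$ the steady state is unique, and the following hold.

(i) Let $\Lambda>0$ differ from all $g_n$. The spectrum of $\cL$ in ${\rm Re}\,\lambda\ge-\Lambda/\sqrt N$ consists of one eigenvalue $\lambda_n$ for each $g_n<\Lambda$, counted with algebraic multiplicity, and
\begin{equation}
\sqrt N\,\lambda_n=-g_n+O(N^{-1/4}\ln N).
\end{equation}

(ii) For every $k$,
\begin{equation}
\sup_{\Omega\in\mathbb R}\big|N^{-2}S(\Omega/\sqrt N,k)-s(\Omega,k)\big|\longrightarrow0 .
\end{equation}
\end{theorem}

The gap is thus asymptotic to $g_1/\sqrt N$. The ratio of hopping to gap tends to $\sqrt3K/g_1$ and is not required to be small.

\subsection{Mean-field analysis and moment bounds}\label{s31}

Let $b(Z)$ be the single-site vector field \eqref{XY} at $\eps=0$, and put $m(Z)=Y^2+\min(X^4,X^2)$.

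\begin{lemma}\label{l1}
There is a smooth function $W(Z)$ with bounded second derivatives, equal to $3X^2+Y^2$ near $0$, such that $c|Z|^2\le W\le C|Z|^2$ and $b\cdot\nabla W\le-cm$.
\end{lemma}

\begin{proof}
Near the origin,
\[
b\cdot\nabla(3X^2+Y^2)=-2(X^4+X^2Y+Y^2)+O\big(|Z|(X^4+Y^2)\big)\le-\tfrac12m,
\]
so the origin is asymptotically stable. By Eq.~\eqref{udot}, a fixed point satisfies $|u|^2(1-|u|^2+|u|^4/3)=1/3$, that is, $(|u|^2-1)^3=0$. The origin is therefore the only one. Orbits are bounded because $b\cdot\nabla|u|^2\le-|u|^2/2+2/3$, and there is no periodic orbit because ${\rm div}\,b=-1$. By the Poincar\'e-Bendixson theorem every orbit tends to $0$.

Choose a smooth $W_0$ that equals $3X^2+Y^2$ near $0$, equals $|u|^2$ for large $|u|$, and is positive elsewhere. For small $c$ there is a smooth $\zeta\ge0$, compactly supported away from $0$, with $\zeta\ge b\cdot\nabla W_0+2cm$. Let $W_1(Z)=\int_0^\infty\zeta(Z(t))\,dt$ along the orbit of $Z$. This function is smooth, vanishes near $0$ and satisfies $b\cdot\nabla W_1=-\zeta$. It is bounded, since the support of $\zeta$ lies in a forward-invariant disc that every orbit enters.

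Set $W=W_0+\vartheta(|u|^2/M)W_1$, where $0\le\vartheta\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The cutoff adds to $b\cdot\nabla W$ a term that is bounded uniformly in $M$ and is supported where $m$ is of order $M$. For large $M$ this term is at most $cm$.
\end{proof}

Because the Husimi function of a state is positive, this classical Lyapunov function controls the quantum evolution.

\begin{lemma}\label{l2}
For each integer $p\ge1$ and each $\eta>0$ there are $\eps_0$ and $C_\eta$, independent of $L$, such that for $\eps<\eps_0$ and every state $\rho$,
\begin{equation}\label{mom}
\max_j\av{w_{j,p}}_{T_\tau\rho}\le C_\eta\Big(e^{-\eta\tau}\max_j\av{w_{j,p}}_\rho+1\Big).
\end{equation}
In particular $\av{w_{j,p}}_{\rho_{ss}}\le C$. On a fixed lattice, with constants that may depend on $L$, every $\sigma$ satisfies
\begin{equation}\label{LY0}
\|T_\tau\sigma\|_w\le C_\eta\big(e^{-\eta\tau}\|\sigma\|_w+\|\sigma\|_1\big).
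\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_j=1+W(Z_j)/\eps^2$, which is comparable to $v_j$, and let $n=3p$. We write $\sum'$ for a sum over $j$ and its neighbours. The second-order part of $\eps^{-2}\cA\phi_j^n$ is at most $C(1+|Z_j|^2)\phi_j^{n-1}\le C\phi_j^n$. The first-order part is $n\phi_j^{n-1}\eps^{-4}\dot Z_j\cdot\nabla W$.

In $\eps^{-4}\dot Z_j\cdot\nabla W$, the field $b$ contributes at most $-c\eps^{-4}m$. The terms of Eq.~\eqref{XY} with $r+K\nabla^2$ or $h$ contribute at most $C\sum'\phi_l$, because $|\nabla W|\le C|Z|$. The remaining term is $\frac32r\eps^{-2}\partial_YW$. It is at most $\frac c2\eps^{-4}m+C$, because $|\partial_YW|^2\le Cm$. Hence
\[
\eps^{-2}\cA\phi_j^n\le-c\,\eps^{-4}m(Z_j)\,\phi_j^{n-1}+C{\sum}'\phi_l^n .
\]
Now $\eps^{-4}m\ge c(v-1)\min(v-1,\eps^{-2})$. For small $\eps$ this exceeds any prescribed multiple of $\phi$, up to an additive constant. So
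\[
\eps^{-2}\cA\phi_j^n\le-[\eta+(2d+1)C]\,\phi_j^n+C{\sum}'\phi_l^n+C_\eta .
\]
Integrating against $Q\ge0$ and applying Gronwall's inequality to the maximum over $j$ proves Eq.~\eqref{mom} for $v_j^{3p}$.

Next, Eq.~\eqref{XY} gives $|\eps^{-2}\dot Y_j+y_j|\le C\sum'v_l^{3/2}$, and the coefficient of $\partial_{y_j}^2$ in $\cA$ is bounded by $Cv_j$. Young's inequality yields $\cA y_j^{2p}\le-y_j^{2p}+C\sum'v_l^{3p}$. Integration in $t$, with $\eta\eps^2\le1/2$, completes the proof of Eq.~\eqref{mom}.

For Eq.~\eqref{LY0}, use Eq.~\eqref{mom} at rate $2\eta$. It gives $\Tr\hat wT_\tau\rho\le C_\eta\Tr D\rho D$ for $\rho\ge0$, where $D=e^{-\eta\tau}\hat w^{1/2}+1$. Splitting $D\sigma D$ into four positive parts, we obtain $\|T_\tau\sigma\|_w\le2C_\eta\|D\sigma D\|_1$. Since $\hat w\ge1$, the last norm is at most $3e^{-\eta\tau}\|\sigma\|_w+\|\sigma\|_1$.
\end{proof}

\subsection{Liouvillian spectrum}\label{s32}

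The lattice is fixed in this subsection. We first show that the marginal follows the Langevin dynamics in total variation. Put $\delta_\eps=\eps\ln(1/\eps)$.

\begin{lemma}\label{l3}
For fixed $\tau_0$ and all $0\le\tau\le\tau_0$, we have $\|\cM T_\tau\sigma-P_\tau^*\cM\sigma\|_{L^1}\le C\delta_\eps\|\sigma\|_w$.
\end{lemma}

\begin{proof}
Let $\rho$ be a state, let $|f|\le1$, and put $f_s=P_{\tau-s+\eps^3}f$. By Eq.~\eqref{AG},
\begin{equation}\label{duh}
\av{f_\tau}_{T_\tau\rho}-\av{f_0}_\rho=\eps\int_0^\tau\sum_j\av{R_j\partial_jf_s+R_j'\partial_j^2f_s}_{T_s\rho}\,ds .
\end{equation}
By (P3) and Lemma~\ref{l2}, the right side is bounded by $C\eps\av w_\rho\int_0^\tau(\tau-s+\eps^3)^{-1}ds\le C\delta_\eps\av w_\rho$.

It remains to remove the extra time $\eps^3$ at both ends. For any state $\rho'$, the density $\cM\rho'$ is a convolution with a Gaussian of variance $\eps^2/3$. Therefore $\|G^*\cM\rho'\|_{L^1}\le C\eps^{-2}\av w_{\rho'}$, and $\|(P^*_{\eps^3}-1)\cM\rho'\|_{L^1}\le C\eps\av w_{\rho'}$. We apply this to $\rho'=\rho$ and to $\rho'=T_\tau\rho$.
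\end{proof}

The marginal discards the conjugate quadratures and all coherences between different values of $x$. The next lemma shows that the discarded information cannot support a slow mode.

\begin{lemma}\label{l4}
For $t=\ln(1/\eps)$ and every $\sigma$, we have $\|e^{t\cL}\sigma\|_1\le\|\cM\sigma\|_{L^1}+C\eps^{1/2}\|\sigma\|_w$.
\end{lemma}

\begin{proof}
Write $\hat c_j=\hat a_j-\sqrt N=e^{-i\pi/3}\hat\xi_j+e^{i\pi/3}\hat y_j$. Then $\hat x_j=\eps\hat\xi_j$ and $[\hat\xi_j,\hat y_j]=i/\sqrt3$.

\emph{Step 1: reduction to a potential.} The dissipators $\mathcal D[\hat a_j]$ and $\mathcal D[\hat c_j]$ differ by a linear Hamiltonian, which we add to $H$. The antinormal symbol of the sum generates the drift \eqref{XY}, apart from the damping $-Z/2$. Up to a constant this symbol is therefore $\sqrt3\,(\frac12\sum_j\xi_jy_j+\eps^{-4}E)$, where $\dot X=\partial_YE$ and $\dot Y=-Y-\partial_XE$. Explicitly,
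\[
E(X,Y)=\sum_j\Big[\frac{X_j^3+Y_j^3}3+\frac{q_j^2}6-\eps^2r\Big(q_j+\frac32X_j\Big)+\eps^3h\Big(Y_j-\frac{X_j}2\Big)\Big]+\eps^2K\sum_{\av{j,l}}q(Z_j-Z_l).
\]
Every monomial of $\eps^{-4}E(\eps x,\eps^2y)$ that contains $y$ carries a positive power of $\eps$, and so does every ordering correction. Thus
\[
\cL=\cL_0-i[V(\hat x)+\eps\hat O,\,\cdot\,],\qquad
\cL_0=\sum_j\Big(-\frac{i\sqrt3}4[\hat\xi_j\hat y_j+\hat y_j\hat\xi_j,\,\cdot\,]+\mathcal D[\hat c_j]\Big).
\]
Here $\hat O$ is a polynomial of degree at most four in $\hat x,\hat y$ with bounded coefficients. The potential $V(x)=\sqrt3\,\eps^{-4}E(\eps x,0)$ is $\eps^{-1}$ times a fixed cubic polynomial, plus a fixed quartic one.

With the cutoff $\vartheta$ used above, put $\tilde V(\xi)=V(x)\vartheta(\eps^{1/4}|x|)$ at $x=\eps\xi$. Then
\begin{equation}\label{V}
|V-\tilde V|\le C\eps|x|^{12},\qquad|\nabla_\xi\tilde V|\le C(1+|x|^3),\qquad|{\rm Hess}_\xi\tilde V|\le C\eps^{3/4}.
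\end{equation}
Let $\cL_1=\cL_0-i[\tilde V(\hat\xi),\,\cdot\,]$. For a state $\rho$ and a Hermitian $\hat O'$ one has $\|\hat O'\rho\|_1\le(\Tr\hat O'^2\rho)^{1/2}$. Duhamel's formula and Lemma~\ref{l2} then give
\begin{equation}\label{st1}
\|e^{t\cL}\sigma-e^{t\cL_1}\sigma\|_1\le C\eps t\,\|\sigma\|_w .
\end{equation}

\emph{Step 2: removal of the potential.} The potential is large, but it can be removed by a unitary transformation. Let $\mathcal U_t$ be the unitary evolution of the cavities and their vacuum input fields whose reduced dynamics is $e^{t\cL_0}$ \cite{HP,GC}. Let $\beta_j(t)$ be the integrated input quadrature with the same phase and normalisation as $\hat\xi_j$. The $\beta_j(t)$ commute with one another at all times and with $\hat\xi$. In the vacuum they are independent Brownian motions of variance $t/3$. In $\cL_0$ the squeezing cancels the damping of $\hat\xi$, so the input-output relations are
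\[
\xi(s):=\mathcal U_s^\dagger\hat\xi\,\mathcal U_s=\hat\xi-\beta(s),\qquad
\mathcal U_t^\dagger\beta(t)\,\mathcal U_t=\beta(t)+\int_0^t\xi(s)\,ds=:t\,\bar\xi .
\]
All these operators commute. Consequently $e^{t\cL_1}$ is the reduced dynamics of $\mathcal U_t\exp[-i\int_0^t\tilde V(\xi(s))ds]$, with no time ordering.

The two relations imply $\int_0^t(\xi(s)-\bar\xi)\,ds=\xi(t)-\xi(0)$. They also imply $|\xi(s)-\bar\xi|\le3\beta_*$, where $\beta_*=\max_{s\le t}|\beta(s)|$. Taylor expansion about $\bar\xi$ and Eq.~\eqref{V} now yield
\[
\int_0^t\tilde V(\xi(s))\,ds=t\tilde V(\bar\xi)+\tilde V(\xi(t))-\tilde V(\xi(0))+O(\eps^{3/4}t\beta_*^2).
\]
Since $\mathbb E\beta_*^4\le Ct^2$, dropping the remainder changes any evolved unit vector with vacuum input by at most $C\eps^{3/4}t^2$. The evolution then becomes
\[
e^{-i\tilde V(\hat\xi)}\,e^{-it\tilde V(\beta(t)/t)}\,\mathcal U_t\,e^{i\tilde V(\hat\xi)} .
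\]
The second factor acts only on the fields and disappears in the partial trace. With $\sigma'=e^{i\tilde V}\sigma e^{-i\tilde V}$ we obtain
\begin{equation}\label{st2}
\|e^{t\cL_1}\sigma\|_1\le\|e^{t\cL_0}\sigma'\|_1+C\eps^{3/4}t^2\|\sigma\|_1 .
\end{equation}
The conjugation fixes $\hat\xi$ and shifts $\hat y$ by $\nabla_\xi\tilde V/\sqrt3$. Hence $\cM\sigma'=\cM\sigma$, and Eq.~\eqref{V} gives $\int|y|\,|Q_{\sigma'}|\le C\|\sigma\|_w$.

\emph{Step 3: the Gaussian channel.} On each site $e^{t\cL_0}$ multiplies the mean of $(\hat\xi,\hat y)$ by $M_t={\rm diag}(1,e^{-t})$ and adds the covariance $\int_0^tM_s\Sigma_0M_s\,ds$. The vacuum covariance $\Sigma_0$ has diagonal entries $1/3$ and off-diagonal entries $1/6$. For $t\ge4$ the matrix
\[
\int_0^tM_s\Sigma_0M_s\,ds-M_t\Sigma_0M_t=\frac16\begin{pmatrix}2(t-1)&1-2e^{-t}\\1-2e^{-t}&1-3e^{-2t}\end{pmatrix}
\]
has determinant above the uncertainty bound $1/12$. Let $\varrho(\xi,y)$ be the product Gaussian state with this covariance and mean $(\xi,y)$. Then
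\[
e^{t\cL_0}\sigma'=\int Q_{\sigma'}(\xi,y)\,\varrho(\xi,e^{-t}y),
\]
because both sides are Gaussian channels that act identically on means and covariances. Shifts of $y$ are generated by $\sqrt3\,\hat\xi$, whose variance in $\varrho$ is $t-1$. So $\|\varrho(\xi,y)-\varrho(\xi,0)\|_1\le C\sqrt t\,|y|$, and
\begin{equation}\label{st3}
\|e^{t\cL_0}\sigma'\|_1\le\|\cM\sigma\|_{L^1}+C\sqrt t\,e^{-t}\|\sigma\|_w .
\end{equation}
At $t=\ln(1/\eps)$, Eqs.~\eqref{st1}--\eqref{st3} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(i)]
We adapt the spectral stability argument of Keller and Liverani \cite{KL} to two different spaces. Apply Lemma~\ref{l4} to the initial slow-time interval of length $\eps^2\ln(1/\eps)$, and Eq.~\eqref{LY0} with $\eta=2\Lambda$ to the rest. For a large fixed $\tau$, the operator $T=T_\tau$ then satisfies
\begin{equation}\label{LY}
\|T\sigma\|_w\le\theta\|\sigma\|_w+C\|\cM\sigma\|_{L^1},\qquad\theta=\tfrac12e^{-\Lambda\tau}.
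\end{equation}
Let $\mathcal Z$ be the region $|z|\ge2\theta$, with a small open disc removed around each distinct $e^{-g_n\tau}$ for which $g_n<\Lambda$. By (P1), $(z-P_\tau^*)^{-1}$ is uniformly bounded on $\mathcal Z$. For $z\in\mathcal Z$, Eq.~\eqref{LY} and Lemma~\ref{l3} give
\[
\theta\|\sigma\|_w\le\|(z-T)\sigma\|_w+C\|\cM\sigma\|_{L^1},\qquad
\|\cM\sigma\|_{L^1}\le C\|(z-T)\sigma\|_w+C\delta_\eps\|\sigma\|_w .
\]
Hence $\|\sigma\|_w\le C\|(z-T)\sigma\|_w$. Boundary points of a spectrum are approximate eigenvalues, and $\mathcal Z$ is connected and unbounded. So $(z-T)^{-1}$ exists and is uniformly bounded on $\mathcal Z$.

Fix a disc, with centre $e^{-g\tau}$, and let $\Pi$ and $\Pi_0$ be the corresponding Riesz projections of $T$ and $P_\tau^*$. The resolvent identity and Lemma~\ref{l3} give $\|\cM\Pi-\Pi_0\cM\|\le C\delta_\eps$. For $\sigma\in{\rm ran}\,\Pi$, integrating $z^{-n}(z-T)^{-1}T^n\sigma$ around the disc gives $\|\sigma\|_w\le C(2\theta)^{-n}\|T^n\sigma\|_w$. Iterating Eq.~\eqref{LY} with Lemma~\ref{l3} gives $\|T^n\sigma\|_w\le(\theta^n+C_n\delta_\eps)\|\sigma\|_w+C\|\cM\sigma\|_{L^1}$. Taking $n$ large and then $\eps$ small, we find
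\begin{equation}\label{inj}
\|\sigma\|_w\le C\|\Pi_0\cM\sigma\|_{L^1}\qquad(\sigma\in{\rm ran}\,\Pi).
\end{equation}
Thus ${\rm rank}\,\Pi\le{\rm rank}\,\Pi_0$.

Conversely, the coherent state $\rho_x$ centred at $(x,y=0)$ has bounded $w$-norm, and $\Pi_0\cM\rho_x\to\sum_{g_n=g}e_n(x)\,e_n\mu$. Finitely many of these limits span ${\rm ran}\,\Pi_0$. The densities $\cM\Pi\rho_x$ have the same limits, so the two ranks are equal.

The ranges of the projections $\Pi$ are invariant under the semigroup. On their common complement $T$ has spectral radius below $e^{-\Lambda\tau}$, so the spectrum of $\sqrt N\cL$ there has real part below $-\Lambda$. If $\cL\sigma=\lambda\sigma$ with $\sigma\in{\rm ran}\,\Pi$, then Lemma~\ref{l3} and Eq.~\eqref{inj} give $|e^{s\sqrt N\lambda}-e^{-sg}|\le C\delta_\eps$ for all $s\in[0,\tau]$. This forces $|\sqrt N\lambda+g|\le C\delta_\eps$. Finally, $g_0=0$ is simple, so the steady state is unique.
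\end{proof}

The projection for $g=0$ is $\sigma\mapsto\rho_{ss}\Tr\sigma$. Taking $\Lambda=g_1/2$ and integrating $z^n(z-T)^{-1}$ over $|z|=2\theta$, we also obtain
\begin{equation}\label{decay}
\|T_\tau\sigma\|_w\le Ce^{-g_1\tau/2}\|\sigma\|_w\qquad(\Tr\sigma=0,\ \tau\ge0),
\end{equation}
uniformly in $N$.

\subsection{Dynamic structure factor}\label{s33}

Let $\nu_N=\cM\rho_{ss}$. The next estimate does not depend on the size of the lattice.

\begin{lemma}\label{l5}
Uniformly in $L$, in $j$ and in $0\le\tau\le\tau_0$,
\[
N^{-3/4}(\Tr\hat n_j\rho_{ss}-N)=\int x_j\,d\nu_N+O(\eps),\qquad
N^{-3/2}\,\mathcal C_j(\sqrt N\tau)={\rm Cov}_{\nu_N}(P_\tau x_j,x_0)+O(\eps).
\]
\end{lemma}

\begin{proof}
The symbol of $\hat n_j$ is $N|u_j|^2-1$. Hence $\hat m_j=N^{-3/4}(\hat n_j-N)=\hat x_j+\eps\hat O_j$, where $\hat O_j$ is quadratic in $\hat x_j,\hat y_j$ with bounded coefficients. The first claim follows from Lemma~\ref{l2}.

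For the second we use
\begin{equation}\label{pol}
\hat m_0\rho_{ss}=\frac14\sum_{z^4=1}\bar z\,\rho_z,\qquad\rho_z=(1+z\hat m_0)\rho_{ss}(1+\bar z\hat m_0)\ge0 .
\end{equation}
Each $\av{w_{l,4}}_{\rho_z}$ is the steady-state expectation of a polynomial on at most two sites, with bounded degree and coefficients. By Lemma~\ref{l2} these moments are bounded, and remain so under $T_s$, uniformly in $L$. Apply Eq.~\eqref{duh} to $\rho_z$ with $f_s=P_{\tau-s}x_j$. By Eq.~\eqref{jac}, the sum over sites in it is bounded uniformly in $L$. With $f=P_\tau x_j$ we get $\Tr[\hat m_jT_\tau(\hat m_0\rho_{ss})]=\Tr[\hat f\hat m_0\rho_{ss}]+O(\eps)$.

Replacing $\hat m_0$ by $\hat x_0$ costs $O(\eps)$, by the Cauchy-Schwarz inequality and $\Tr\hat f^2\rho_{ss}\le\int f^2d\nu_N\le C$. Gaussian integration by parts gives $\Tr[\hat f\hat x_0\rho_{ss}]=\int(x_0f-\frac13\eps^2\partial_0f)\,d\nu_N$. Finally, Eq.~\eqref{duh} applied to $\rho_{ss}$ gives $\int f\,d\nu_N=\int x_j\,d\nu_N+O(\eps)$, which allows us to subtract the means.
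\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(ii)]
The estimate $\|\cM\Pi-\Pi_0\cM\|\le C\delta_\eps$ for $g=0$ shows that $\nu_N\to\mu$ in total variation. By Lemmas~\ref{l2} and~\ref{l5},
\[
N^{-3/2}\mathcal C_j(\sqrt N\tau)\longrightarrow c_j(\tau):={\rm Cov}_\mu(P_\tau x_j,x_0)
\]
for each $\tau$. The operator $N^{-3/4}\delta\hat n_0\rho_{ss}$ is traceless, and its $w$-norm is bounded by Eq.~\eqref{pol}. So Eq.~\eqref{decay} bounds the left side by $Ce^{-g_1\tau/2}$. The convergence therefore holds in $L^1(d\tau)$, and the Fourier transforms converge uniformly. Expanding $c_j$ in the $e_n$ gives Eq.~\eqref{s}.
\end{proof}

We turn to the line shape. By Eq.~\eqref{s}, $s(\Omega,k)$ is even in $\Omega$ and decreases strictly with $|\Omega|$. It thus has one peak, at $\Omega=0$, and a well-defined HWHM $\Gamma_k$. The convergence in Theorem~\ref{t1}(ii) is uniform, so the maximum of the quantum DSF lies at $\omega=o(N^{-1/2})$, and
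\begin{equation}
\max_\omega S(\omega,k)\sim N^2s(0,k),\qquad{\rm HWHM}\sim\frac{\Gamma_k}{\sqrt N},\qquad\frac{\rm HWHM}{\rm gap}\to\frac{\Gamma_k}{g_1}.
\end{equation}

\begin{theorem}\label{t2}
Let $K>0$ and $\ell=2-2\cos(2\pi/L)$.

(i) For every $k$, we have $g_1<\Gamma_k<1/(6\chi_k)$.

(ii) The eigenvalue $g_1$ is simple and $A_1(0)>0$. For every $k\ne0$,
\begin{equation}
A_1(k)=0,\qquad s(0,k)<s(0,0),\qquad\Gamma_k>\max(g_2,\,K\ell-r).
\end{equation}

(iii) If $6\chi_0g_2>1$, then $\Gamma_0\le g_1/[1-1/(6\chi_0g_2)]$. If $h=0$, then for all $K$ and $L$,
\begin{equation}\label{G0}
\Gamma_0<\tfrac12\big(\sqrt{r^2+2/3}-r\big).
\end{equation}
\end{theorem}

\begin{proof}
(i) Integration by parts gives the sum rule $\sum_ng_nA_n(k)=\frac16\int|\nabla\tilde x_k|^2d\mu=\frac16$. The function $\tilde x_k$ is not an eigenfunction, because $G\tilde x_k$ contains a cubic term. Hence at least two distinct $g_n$ carry weight. With probabilities $p_n\propto A_n(k)/g_n$, the width is determined by
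\[
\sum_np_n\frac{g_n^2}{g_n^2+\Gamma_k^2}=\frac12 .
\]
It follows that $\Gamma_k$ strictly exceeds the smallest $g_n$ with $A_n(k)>0$. Using $g^2/(g^2+\Gamma^2)\le g/(2\Gamma)$ and then the Cauchy-Schwarz inequality, we also get
\begin{equation}\label{up}
\Gamma_k\le\frac{\chi_k}{\sum_nA_n(k)/g_n}<\frac{\sum_ng_nA_n(k)}{\chi_k}=\frac1{6\chi_k}.
\end{equation}

(ii) Consider the Helffer-Sj\"ostrand operator $\mathsf H=-G+{\rm Hess}\,\Phi$ on vector fields in $L^2(\mu)$ \cite{HS}. It satisfies $\nabla P_\tau f=e^{-\tau\mathsf H}\nabla f$. It has compact resolvent, by (P1) and ${\rm Hess}\,\Phi\ge-r$. Its semigroup is $e^{-\tau\mathsf H}\psi=\mathbb E[\Theta(\tau)^T\psi(x(\tau))]$, which improves positivity by (P2). By the Perron-Frobenius theorem, the lowest eigenvalue of $\mathsf H$ is simple and has a positive eigenvector. This eigenvector overlaps with $\mathbf 1=\nabla\sum_jx_j$, and
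\[
\av{\mathbf 1,e^{-\tau\mathsf H}\mathbf 1}=6N_s\sum_{n\ge1}g_nA_n(0)e^{-g_n\tau}.
\]
So the lowest eigenvalue is some $g_n$ with $A_n(0)>0$. On the other hand, the $\nabla e_n$ with $n\ge1$ are independent eigenvectors of $\mathsf H$ with eigenvalues $g_n$. Therefore $g_1$ is simple and $A_1(0)>0$. It follows that $e_1$ is translation invariant. Hence $A_1(k)=0$ and $\Gamma_k>g_2$ for $k\ne0$.

Next, $-c_j'(\tau)=\frac16\int\partial_0P_\tau x_j\,d\mu>0$ by (P2), and $c_j(\infty)=0$. Thus every $c_j(\tau)$ is positive, and $s(0,k)=2\sum_j\cos(k\cdot j)\int_0^\infty c_j\,d\tau<s(0,0)$.

For the last bound we may assume $K\ell>r$. On each hyperplane $\sum_jx_j={\rm const}$, the Hessian of $\Phi$ is at least $K\ell-r$. Lattice translations preserve the hyperplane and the conditional measure on it, so a function $f$ of wave number $k\ne0$ has zero conditional mean. The Brascamp-Lieb inequality \cite{BL} on each hyperplane gives $\frac16\int|\nabla f|^2d\mu\ge(K\ell-r)\int|f|^2d\mu$. Hence $g_n\ge K\ell-r$ whenever $A_n(k)>0$.

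(iii) Equation~\eqref{up} gives $\Gamma_0\le g_1\chi_0/A_1(0)$, and the sum rule gives $\chi_0-A_1(0)\le1/(6g_2)$. This proves the first bound.

For the second, let $\partial=N_s^{-1/2}\sum_j\partial_j$. Integration by parts gives $\int\tilde x_0\,6\partial\Phi\,d\mu=1$ and $\int(6\partial\Phi)^2d\mu=6(\int x_0^2\,d\mu-r)$. At $h=0$ we have $\int x_0^2\,d\mu=c_0(0)\le\chi_0$, since all $c_j(0)$ are positive. The Cauchy-Schwarz inequality then yields $1\le6\chi_0(\chi_0-r)$. Together with Eq.~\eqref{up}, this is Eq.~\eqref{G0}.
\end{proof}

The upper bound in (i) is a form of de Gennes narrowing \cite{dG}. Part (iii) gives a condition under which the width does measure the gap: at $k=0$, when $6\chi_0g_2\gg1$.

As an example, take a ring of three sites, the geometry of Ref.~\cite{Mal}, at $r=h=0$. Then $\ell=3$. Restoring $\gamma$, we have for large $N$
\begin{equation}
{\rm gap}<{\rm HWHM}(k=0)<\frac{\gamma}{\sqrt{6N}},\qquad{\rm HWHM}(k=\pm2\pi/3)>\sqrt3\,J .
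\end{equation}
The ratio of the two widths exceeds $3\sqrt6\,K=3\sqrt{2N}\,J/\gamma$. The equal widths of independent cavities are thus lost once the hopping is comparable with $\gamma/\sqrt N$.

The dependence on the drive is also constrained. The reflection $x\to-x$ shows that $s(\Omega,k)$ is even in $h$. By the Griffiths-Hurst-Sherman inequality for $\phi^4$ measures \cite{SG}, $\chi_0$ does not increase with $|h|$. The weight of the $k=0$ line is therefore largest at $h=0$, and its initial decay rate $1/(6\chi_0)$ is smallest there.

\subsection{The infinite lattice}\label{s34}

Equation~\eqref{mom} and Lemma~\ref{l5} hold uniformly in $L$, so the volume may grow arbitrarily fast compared with $N$.

\begin{theorem}\label{t3}
Let $N\to\infty$ and $L\to\infty$ along any sequence, and choose any translation-invariant steady states. Every subsequence has a further subsequence along which $\nu_N$ converges locally to a translation-invariant Gibbs measure $\nu$ for $6\Phi$ on $\mathbb Z^d$, and
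\begin{equation}\label{inf}
N^{-3/4}(\Tr\hat n_0\rho_{ss}-N)\to\int x_0\,d\nu,\qquad
N^{-3/2}\,\mathcal C_j(\sqrt N\tau)\to{\rm Cov}_\nu(P_\tau x_j,x_0)
\end{equation}
for all $j$ and $\tau\ge0$. Here $P_\tau$ is the Langevin semigroup on $\mathbb Z^d$.
\end{theorem}

\begin{proof}
Lemma~\ref{l2} gives a subsequential limit $\nu$, with convergence of all local moments. Stationarity and Eq.~\eqref{AG} give $\int Gf\,d\nu=0$ for every smooth, compactly supported function $f$ of finitely many coordinates.

That such a measure is Gibbsian is a classical principle for gradient dynamics \cite{Fritz}; we give a short argument for the present case. We use the following theorem \cite{BR}. Suppose a probability measure on $\mathbb R^n$ annihilates $\Delta f+\mathsf b\cdot\nabla f$ for all test functions $f$, and $\mathsf b$ is square integrable for this measure. Then the measure has a density $p$, and $\nabla p/p$ is the orthogonal projection of $\mathsf b$ onto the closure of the gradients of test functions.

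Let $I$ be a cube, and let $\Phi_I$ be $\Phi$ with $x=0$ outside $I$. The marginal of $\nu$ on $I$ satisfies the hypothesis with $\mathsf b=-6\nabla\Phi_I+\mathsf e$. Here $\mathsf e_j$ is $6K$ times the sum of $\mathbb E_\nu[x_l\,|\,x_I]$ over the neighbours $l\notin I$ of $j$. All moments are finite, so $\nabla\Phi_I$ lies in the closure of the gradients. Therefore
\[
\int|\nabla p/p+6\nabla\Phi_I|^2d\nu\le\int|\mathsf e|^2d\nu\le C|\partial I| .
\]
Let $f$ be a local test function and $f_j$ its translate by $j$. For $j$ far enough inside $I$,
\[
\int(\partial_jf_j-6f_j\,\partial_j\Phi)\,d\nu=-\int f_j\,(\partial_jp/p+6\,\partial_j\Phi_I)\,d\nu .
\]
The left side does not depend on $j$. Squaring and summing over $j$ bounds its square by $C|\partial I|/|I|$, so it vanishes. These integration-by-parts identities say that the conditional densities of $\nu$ on finite sets are proportional to $e^{-6\Phi}$. Thus $\nu$ is a Gibbs measure.

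It remains to pass to the limit in Lemma~\ref{l5}. Freeze the variables at zero outside a cube $I$ centred at $j$. By the comparison used in (P2), this changes $x_j(\tau)$ by at most $K\int_0^\tau\sum\kappa_{jl}(\tau-s)|x_{l'}(s)|\,ds$, where the sum runs over bonds from $l\in I$ to $l'\notin I$. The matrix $e^{-rs}\kappa(s)$ is the kernel of a random walk of bounded rate. By Eq.~\eqref{jac}, the change in $P_\tau x_j$ therefore tends to zero in $L^2(\nu_N)$ as $I$ grows, uniformly in $N$ and $L$. The same estimate constructs $P_\tau x_j$ on $\mathbb Z^d$. For fixed $I$ the approximating function is local and Lipschitz, so its covariance with $x_0$ converges. This proves Eq.~\eqref{inf}.
\end{proof}

Known results on the lattice $\phi^4$ model now apply. For $h\ne0$ the pressure is analytic in $h$ by the Lee-Yang theorem \cite{SG}, and hence the tempered Gibbs measure is unique \cite{LP}. Translation invariance and finite moments make $\nu$ tempered. So for $h\ne0$ the limits \eqref{inf} hold along the full sequence, however $N$ and $L$ grow.

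For $d\ge2$ and fixed $r-2dK$ there is a critical coupling $K_c\in(0,\infty)$, above which the $\phi^4$ model has a spontaneous magnetisation (see Ref.~\cite{GPPS} and references therein). For $K>K_c$ the limiting scaled photon density therefore jumps as the drive crosses $h=0$. This is the first-order line with an Ising endpoint that was predicted in Ref.~\cite{FF}.

We close with the range of validity. All results concern the window \eqref{scal} at large $N$. The values $U=\gamma$ and $\Delta\omega=2\gamma$ of Ref.~\cite{Mal} are not in this asymptotic regime, so our theorems do not test those numerical data. They show that equal widths at all $k$, and equality of width and gap, are not general properties of the transition. We have not proved that the HWHM itself, as opposed to the initial decay rate, is smallest at $h=0$. On the infinite lattice the convergence holds at fixed distance and scaled time. We do not claim pointwise convergence in frequency there, or a discontinuity at finite $N$.

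\section{Conclusions}\label{s4}

We have derived the DSF and the low-lying Liouvillian spectrum of the driven-dissipative BHM around its critical endpoint, without truncating the Fock space or expanding in the ratio of hopping to gap. On every finite periodic lattice the DSF has a central peak with height of order $N^2$, weight of order $N^{3/2}$ and width of order $N^{-1/2}$. Its limiting shape is a positive sum of Lorentzians, whose widths are the limits of the scaled Liouvillian decay rates. For nonzero hopping the peak is highest at $k=0$, and only this component contains the gap mode in the limit. A measurement of the gap should therefore use the total photon number, whose linewidth is an upper bound on it. Extending these results along the first-order line to a fixed distance from the endpoint, where switching is activated, requires other methods.

\section*{References}
\begin{thebibliography}{99}
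\bibitem{Minganti} F. Minganti, A. Biella, N. Bartolo, and C. Ciuti, Phys. Rev. A \textbf{98}, 042118 (2018).
\bibitem{Mal} S. Mal, A. Dey, K. Adhikary, and B. Deb, New J. Phys. \textbf{27}, 114509 (2025), arXiv:2506.09615.
\bibitem{DW} P. D. Drummond and D. F. Walls, J. Phys. A \textbf{13}, 725 (1980).
\bibitem{Carde} L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen, and A. McDonald, arXiv:2507.18714.
\bibitem{Casteels} W. Casteels, R. Fazio, and C. Ciuti, Phys. Rev. A \textbf{95}, 012128 (2017).
\bibitem{Vicentini} F. Vicentini, F. Minganti, R. Rota, G. Orso, and C. Ciuti, Phys. Rev. A \textbf{97}, 013853 (2018).
\bibitem{DK} M. I. Dykman and M. A. Krivoglaz, Physica A \textbf{104}, 480 (1980).
\bibitem{FF} M. Foss-Feig, P. Niroula, J. T. Young, M. Hafezi, A. V. Gorshkov, R. M. Wilson, and M. F. Maghrebi, Phys. Rev. A \textbf{95}, 043826 (2017), arXiv:1611.02284.
\bibitem{MG} M. F. Maghrebi and A. V. Gorshkov, Phys. Rev. B \textbf{93}, 014307 (2016).
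\bibitem{HH} P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. \textbf{49}, 435 (1977).
\bibitem{VR} K. Vogel and H. Risken, Phys. Rev. A \textbf{39}, 4675 (1989).
\bibitem{KKR} O. Kavian, G. Kerkyacharian, and B. Roynette, J. Funct. Anal. \textbf{111}, 155 (1993).
\bibitem{RW} M. R\"ockner and F.-Y. Wang, Forum Math. \textbf{15}, 893 (2003).
\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory} (Cambridge University Press, 1989), Sec.~2.1.
\bibitem{EL} K. D. Elworthy and X.-M. Li, J. Funct. Anal. \textbf{125}, 252 (1994).
\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. \textbf{93}, 301 (1984).
\bibitem{GC} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{KL} G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28}, 141 (1999).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. \textbf{74}, 349 (1994).
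\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{dG} P. G. de Gennes, Physica \textbf{25}, 825 (1959).
\bibitem{SG} B. Simon and R. B. Griffiths, Commun. Math. Phys. \textbf{33}, 145 (1973).
\bibitem{Fritz} J. Fritz, Z. Wahrsch. Verw. Gebiete \textbf{59}, 479 (1982).
\bibitem{BR} V. I. Bogachev and M. R\"ockner, J. Funct. Anal. \textbf{133}, 168 (1995).
\bibitem{LP} J. L. Lebowitz and E. Presutti, Commun. Math. Phys. \textbf{50}, 195 (1976).
\bibitem{GPPS} T. S. Gunaratnam, C. Panagiotis, R. Panis, and F. Severo, arXiv:2211.00319.
\end{thebibliography}
\end{document}
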